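\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that the Weisfeiler--Leman algorithm\\
stabilizes in linearly many rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiefer and Schweitzer proved that the $2$-dimensional Weisfeiler--Leman
algorithm stabilizes on $n$-vertex graphs after $O(n^2/\log n)$ rounds.
Using the structure theory of semisimple algebras, this was later improved to
$O(n\log n)$ and then to $5(n-1)$. We give a one-page proof of a linear bound
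that uses only elementary linear algebra. We define two monotone counters with
values in $\{1,\dots,n\}$ and show that one of them moves every four rounds.
A small adjustment gives the bound $4n-3$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge1$ vertices. As in~\cite{KS}, a \emph{colored graph}
is a map $\chi_0$ from $V^2$ to a set of colors such that
\begin{itemize}
\item[(i)] no pair $(x,x)$ has the same color as a pair of distinct vertices;
\item[(ii)] the color of $(x,y)$ determines the color of $(y,x)$.
\end{itemize}
An ordinary graph is encoded by the three colors ``equal'', ``adjacent'' and
``non-adjacent''. The \emph{$2$-dimensional Weisfeiler--Leman algorithm}
computes the successively finer colorings
\begin{equation}\label{eq:wl}
\chi_{t+1}(x,y)=\Bigl(\chi_t(x,y),\
\bigl\{\!\!\bigl\{(\chi_t(x,z),\chi_t(z,y)) : z\in V\bigr\}\!\!\bigr\}\Bigr),
\end{equation}
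where the double braces denote a multiset. Its \emph{iteration number} is the
least $T$ such that $\chi_T$ and $\chi_{T+1}$ have the same color classes.
Trivially $T<n^2$.

\paragraph{Previous results.}
F\"urer~\cite{F} constructed graphs with $T=\Omega(n)$. The known upper bounds
are as follows.
\begin{itemize}
\item Kiefer and Schweitzer~\cite[Theorem~1.1]{KS} proved $T=O(n^2/\log n)$.
They analyze a two-player refinement game, treat large and small vertex classes
separately, and control the small classes by auxiliary graphs on their subsets.
\item Lichter, Ponomarenko and Schweitzer~\cite{LPS} proved $T=O(n\log n)$.
They bound the length of chains of semisimple matrix algebras using
Wedderburn's theorem and an analysis of embeddings between such algebras.
They then simulate the generation of an algebra by $O(\log n)$ rounds.
Grohe, Lichter and Neuen~\cite{GLN} extended this to higher dimensions.
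\item D\"oring and Neuen~\cite{DN} proved $T\le5(n-1)$, the best bound so far.
Their proof is an induction on the matrix size. It uses the block decomposition
of finite-dimensional $C^*$-algebras, Paz's bound on the length of generating
sets, and a separate, finer estimate when one block has size greater than $n/2$.
\end{itemize}

\paragraph{What is new.}
We give a short, self-contained proof of the following.

\begin{theorem}\label{thm:main}
The iteration number of every colored graph on $n$ vertices is at most $4n-3$.
\end{theorem}

The main contribution is the argument in Section~\ref{sec:proof}. Together with
the standard observations of Section~\ref{sec:spaces}, it gives $T\le 6n-5$.
This already implies the theorem of Kiefer and Schweitzer for all colored
graphs, and it is optimal up to a constant factor. The argument needs no games,
no generated algebras, no structure theory and no induction on $n$. Its only
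tools are orthogonal complements and basic properties of positive semidefinite
matrices. Section~\ref{sec:constant} reruns it with one change to obtain
$4n-3$, which improves on $5(n-1)$ for all $n\ge3$.

The passage from colorings to matrices in Section~\ref{sec:spaces} is not new.
It goes back to Weisfeiler and Leman~\cite{WL}, and we use it in the form found
in~\cite{LPS,DN}. Lowering a minimal rank is a familiar device from elementary
proofs of Burnside's theorem~\cite{HR} and from bounds on the length of matrix
algebras~\cite{S}. Doing so by moving to the boundary of the positive
semidefinite cone is standard in semidefinite programming~\cite{P}. No result
of these papers is needed for Theorem~\ref{thm:main}.

\section{From colorings to matrices}\label{sec:spaces}

Matrices are real and $n\times n$, with inner product
$\langle A,B\rangle=\tr(A\tp B)$ and corresponding norm $\|A\|$. We write
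$Q\succeq0$ if $Q$ is symmetric and positive semidefinite. For a space $S$ of
matrices, $S^k$ is the span of all products of $k$ elements of $S$, and
$Sv=\{Av:A\in S\}$ for $v\in\R^n$.

Let $S_t$ be the space of $V\times V$ matrices that are constant on each color
class of $\chi_t$. Then $S_0\subseteq S_1\subseteq\cdots$, and the first $T$
inclusions are strict. Moreover, for all $t\ge0$,
\begin{equation}\label{eq:axioms}
I\in S_t,\qquad S_t\text{ is closed under transposition},\qquad
S_t^2\subseteq S_{t+1}.
\end{equation}
The first property follows from (i). The second holds because (ii) passes from
$\chi_t$ to $\chi_{t+1}$: if $\bar c$ denotes the reverse of the color $c$, then
$\chi_{t+1}(y,x)$ arises from $\chi_{t+1}(x,y)$ by reversing the first
component and replacing each $(c,c')$ in the multiset by $(\bar c',\bar c)$.
The third holds because, for $A,B\in S_t$, the entry
$(AB)_{xy}=\sum_z A_{xz}B_{zy}$ is determined by the multiset in~\eqref{eq:wl}.

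\section{The linear bound}\label{sec:proof}

\begin{lemma}\label{lem:rank}
Let $Q\succeq0$ and $Qv=v$. Suppose that $Av=Bv\ne0$ and
$\langle B,AQ\rangle=0$, and put $Y=(B-A)Q$. Then for some $\mu>0$ the matrix
$Q'=Q-Y\tp Y/\mu$ satisfies
\[
Q'\succeq0,\qquad Q'v=v,\qquad \rank Q'<\rank Q .
\]
\end{lemma}

\begin{proof}
Since $BQv=Bv\neq0$, we have $BQ^{1/2}\ne0$. Thus
\[
\langle B,Y\rangle=\langle B,BQ\rangle=\|BQ^{1/2}\|^2>0,
\]
and so $Y\ne0$. Note that $Y$ vanishes on $\ker Q$ and that
$\R^n=\im Q\oplus\ker Q$. Hence $|Yx|^2$ has a positive maximum $\mu$ on the
ellipsoid $\{x\in\im Q: x\tp Qx=1\}$, attained at some $x_0$, and
$|Yx|^2\le\mu\,x\tp Qx$ for all $x\in\R^n$. This says that $Q'\succeq0$.
The kernel of $Q'$ contains $\ker Q$. It also contains $x_0\notin\ker Q$,
because $x_0\tp Q'x_0=0$. So $\rank Q'<\rank Q$. Finally, $Yv=(B-A)v=0$
gives $Q'v=v$.
\end{proof}

\begin{proposition}\label{prop:chain}
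Let $S_0\subseteq S_1\subseteq\cdots$ be any spaces of $n\times n$ matrices
satisfying~\eqref{eq:axioms}. If the first $T$ inclusions are strict, then
$T\le6n-5$.
\end{proposition}

\begin{proof}
Assume $T\ge2$. For $0\le t\le T-2$, choose a nonzero $B_t\in S_{t+2}$
orthogonal to $S_{t+1}$. Since $\R^n$ is not a finite union of proper
subspaces, there is a vector $v$ with $B_tv\ne0$ for all these $t$.
For every $t\geq 0$ define
\begin{equation}\label{eq:counters}
d_t=\dim S_tv,\qquad
r_t=\min\{\rank Q \;:\; Q\in S_t,\ Q\succeq0,\ Qv=v\}.
\end{equation}
Both numbers lie in $\{1,\dots,n\}$, because $I\in S_t$ and $v\ne0$. Clearly
$d_t$ is nondecreasing and $r_t$ is nonincreasing. We claim that
\[
d_{t+2}>d_t\quad\text{or}\quad r_{t+4}<r_t\qquad(0\le t\le T-2).
\]

Suppose $d_{t+2}=d_t$. Then $S_{t+2}v=S_tv$, so $B_tv=Av$ for some $A\in S_t$.
Let $Q\in S_t$ attain the minimum $r_t$. Since $AQ\in S_{t+1}$, we have
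$\langle B_t,AQ\rangle=0$, and Lemma~\ref{lem:rank} applies.
By~\eqref{eq:axioms}, $Y=(B_t-A)Q$ lies in $S_{t+3}$, and hence
$Q'=Q-Y\tp Y/\mu$ lies in $S_{t+4}$. Thus $r_{t+4}<r_t$, as claimed.

Summing over $t$ and telescoping gives
\[
T-1\le\sum_{t=0}^{T-2}(d_{t+2}-d_t)+\sum_{t=0}^{T-2}(r_t-r_{t+4})
\le2(n-1)+4(n-1).\qedhere
\]
\end{proof}

Applied to the spaces of Section~\ref{sec:spaces}, the proposition bounds the
iteration number by $6n-5$. In particular, this completes the proof of the
Kiefer--Schweitzer theorem.

\begin{example}
The following chain shows what the two counters measure. Let $v$ have no zero
coordinate. First pass from the scalar matrices to all diagonal matrices,
splitting one class of equal diagonal entries in two at each step. Here $d_t$
is the number of classes, and $r_t=n$. Then pass from the diagonal matrices to
all matrices, merging two full diagonal blocks at each step. Now $d_t=n$, and
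$r_t$ is the number of blocks.
\end{example}

\section{Improving the constant}\label{sec:constant}

A more careful choice of $B_t$ saves one round in each alternative of the claim.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_t$ be as in Section~\ref{sec:spaces}, and assume $T\ge2$. We first note
that $S_t^2\ne S_t$ for $t<T$. Indeed, let $M_c$ be the $0/1$ matrix of the
color $c$ of $\chi_t$. Then $(M_cM_{c'})_{xy}$ is the multiplicity of $(c,c')$
in the multiset in~\eqref{eq:wl}. If all these products lie in $S_t$, then
$\chi_t(x,y)$ determines $\chi_{t+1}(x,y)$, so $t\ge T$.

For $0\le t\le T-2$, the space $S_{t+1}+S_t^3$ therefore strictly contains
$S_t^2$. Otherwise we would have $S_{t+1}=S_t^2=S_t^3$, and so
$S_{t+1}^2=S_t^4=S_t^2=S_{t+1}$, although $t+1<T$. Choose a nonzero
$B_t\in S_{t+1}+S_t^3$ orthogonal to $S_t^2$. Choose $v$ with $B_tv\ne0$ for
all these $t$, and define $d_t$ and $r_t$ by~\eqref{eq:counters}.

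Suppose that $t\le T-2$ and $d_{t+1}=d_t$. Then
$S_t^2v\subseteq S_{t+1}v=S_tv$, and consequently $S_t^3v\subseteq S_tv$. So
$B_tv=Av$ for some $A\in S_t$. Let $Q\in S_t$ attain $r_t$. Since
$AQ\in S_t^2$, Lemma~\ref{lem:rank} applies. This time
\[
Y=(B_t-A)Q\in S_{t+1}^2+S_t^4\subseteq S_{t+2},
\]
so $Q'\in S_{t+3}$ and $r_{t+3}<r_t$. Therefore
\[
T-1\le\sum_{t=0}^{T-2}(d_{t+1}-d_t)+\sum_{t=0}^{T-2}(r_t-r_{t+3})
\le(n-1)+3(n-1).\qedhere
\]
\end{proof}

This proof uses the fact that the algorithm stops as soon as $S_t$ is closed
under multiplication. For the arbitrary chains of
Proposition~\ref{prop:chain}, the bound $5(n-1)$ of~\cite{DN} remains better
than ours.

\section{Quantifier depth}

As in~\cite{KS}, there is a consequence for $\mathcal C^3$, the three-variable
fragment of first-order logic with counting quantifiers. We use the following
standard correspondence (\cite{CFI}; see~\cite[Section~2]{GLN} for this form).
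If a $\mathcal C^3$-sentence distinguishes two graphs, then their multisets of
$\chi_t$-colors differ for some $t$. Conversely, if these multisets differ for
a given $t$, then a $\mathcal C^3$-sentence of quantifier depth at most $t+2$
distinguishes the graphs.

\begin{corollary}
If two $n$-vertex graphs $G$ and $H$ are distinguished by a
$\mathcal C^3$-sentence, then they are distinguished by one of quantifier depth
at most $8n-1$.
\end{corollary}

\begin{proof}
Run~\eqref{eq:wl} on each graph, with common color names. Let $S_t$ consist of
the block-diagonal $2n\times2n$ matrices, with blocks indexed by $V(G)$ and
$V(H)$, that are constant on each color class of $V(G)^2\sqcup V(H)^2$.
Sections~\ref{sec:spaces} and~\ref{sec:constant} apply to these spaces
unchanged, with $2n$ in place of $n$. So the joint partition into color classes
does not change after round $8n-3$. If the two multisets of colors ever differ,
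they therefore differ after that round.
\end{proof}

Kiefer and Schweitzer also adapt their argument to the logic without counting.
Like the proofs in~\cite{LPS,DN}, ours relies on counting, through the
inclusion $S_t^2\subseteq S_{t+1}$, and we make no claim about that variant.

\end{document}
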